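\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Crit}{\mathrm{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
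\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\newcommand{\term}[1]{\textbf{#1}}

\title[A Morse lemma for ordered eigenvalues]{A Morse lemma for ordered eigenvalues of self-adjoint families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ordered eigenvalue of a smooth family of self-adjoint matrices loses smoothness where it meets its neighbors. Berkolaiko and Zelenko showed that for generic families it still satisfies Morse inequalities, and they found the contribution of every critical point. Their proof passes through stratified Morse theory, Thom spaces and the twisted homology of Grassmannians.

We give a short elementary proof of their theorem. The main step is a Morse lemma: near a non-degenerate critical point, the eigenvalue is exactly a quadratic form minus the trace of a matrix with constrained inertia. A rescaling then retracts the sublevel sets onto a cone of positive semidefinite matrices of bounded rank. The Cholesky factorization cuts this cone into cells, from which the Morse polynomial is read off.
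\end{abstract}

\maketitle

\section{Introduction}

Fix $\FF=\R$ or $\C$ and write $\Sym_n$ for the real vector space of self-adjoint $n\times n$ matrices over $\FF$. We list the eigenvalues of $A\in\Sym_n$, with multiplicity, as $\hl_1(A)\le\dots\le\hl_n(A)$. Given a smooth $d$-dimensional manifold $M$ without boundary and a smooth family $\F\colon M\to\Sym_n$, we study the continuous function
\[
  \lambda_k:=\hl_k\circ\F\colon M\to\R .
\]
Its critical points govern, for example, the band edges and the density of states of periodic operators \cite{vH53,Kuc16}, and they enter the study of nodal counts on graphs \cite{AG24}. Classical Morse theory does not apply, since $\lambda_k$ is usually not differentiable where it is a multiple eigenvalue. Berkolaiko and Zelenko \cite{BZ} built a Morse theory that includes such points. The purpose of this paper is to give a simpler proof of their main theorem.

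We begin with the topological notions, taken from \cite{BZ} and \cite[\S45]{FF89}. Homology has integer coefficients unless stated otherwise, and the \term{Poincar\'e polynomial} of a graded group is the generating function of its ranks. For a neighborhood $U$ of a point $x\in M$ put
\[
  U^{\pm\epsilon}:=\{y\in U\colon \lambda_k(y)\le\lambda_k(x)\pm\epsilon\}.
\]

\begin{definition}
The point $x$ is \term{topologically regular} if $U^{-\epsilon}$ is a strong deformation retract of $U^{+\epsilon}$ for some sufficiently small ball-shaped neighborhood $U$ and small $\epsilon>0$. Otherwise it is \term{topologically critical}, and its \term{Morse contribution} is the Poincar\'e polynomial of $H_*(U^{+\epsilon},U^{-\epsilon})$.
\end{definition}

As usual, $U$ is chosen first and $\epsilon$ is small depending on $U$. At regular points we will find the retraction for a basis of neighborhoods. At critical points we will exclude it for every small $U$.

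\subsection{Critical points and the Morse polynomial}

Let $\nu=\nu(x)$ be the multiplicity of the eigenvalue $\lambda_k(x)$. Its \term{relative index} $i=i(x)\in\{1,\dots,\nu\}$ is its position among the $\nu$ equal eigenvalues, counted from the top. Thus exactly $k+i-1$ eigenvalues of $\F(x)$ are at most $\lambda_k(x)$. Let the columns of an $n\times\nu$ matrix $\mathcal U$ be an orthonormal basis of the eigenspace, and define
\[
  \cH_x\colon T_xM\to\Sym_\nu,\qquad \cH_x\xi:=\mathcal U^*\big(d\F(x)\xi\big)\,\mathcal U .
\]
Orthogonal complements in $\Sym_\nu$ refer to the inner product $\Tr(AB)$. We set $s(m):=\dim\Sym_m-1$, which is $m(m+1)/2-1$ for $\FF=\R$ and $m^2-1$ for $\FF=\C$. The conditions of \cite{BZ} at the point $x$ are as follows.
\begin{itemize}
\item[(R)] $\Ran\cH_x$ contains a positive definite matrix. Equivalently, $(\Ran\cH_x)^\perp$ contains no non-zero positive semidefinite matrix.
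\item[(N)] $(\Ran\cH_x)^\perp$ is spanned by a positive definite matrix $B$.
\end{itemize}
Under (N), the points near $x$ at which $\lambda_k$ has multiplicity $\nu$ form a submanifold $S$, and $\lambda_k|_S$ is a smooth function with a critical point at $x$ (Lemma~\ref{lem:stratum} below). The last condition is
\begin{itemize}
\item[(S)] The critical point $x$ of $\lambda_k|_S$ is non-degenerate. Its Morse index is denoted by $\mu=\mu(x)$.
\end{itemize}

\begin{definition}
A point satisfying (N) and (S) will be called a \term{Morse point}. The family $\F$ is \term{generalized Morse} if every point of $M$ satisfies (R) or is a Morse point.
\end{definition}

Such families are generic \cite[Thm~1.13]{BZ}. That is a separate statement, which we neither use nor reprove. The next two results are Theorems 1.5 and 1.12 of \cite{BZ}; the second is the main one. We write $\binom Np_q=\prod_{l=1}^p(1-q^{N-p+l})/(1-q^l)$.

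\begin{theorem}\label{thm:regular}
A point satisfying \textup{(R)} is topologically regular for $\lambda_k$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\F\colon M\to\Sym_n$ be a smooth family.
\begin{enumerate}
\item Morse points are topologically critical for $\lambda_k$, and they form a discrete set.
\item The contribution of a Morse point is $t^{\mu}\,\fT_\nu^i(t)$, where
\begin{equation}\label{eq:T}
  \fT_\nu^i(t):=t^{s(i)}
  \begin{cases}
    \binom{\lfloor(\nu-1)/2\rfloor}{(i-1)/2}_{t^4}, & \FF=\R,\ i\text{ odd},\\[4pt]
    0, & \FF=\R,\ i\text{ even},\ \nu\text{ odd},\\[4pt]
    t^{\nu-i}\binom{\nu/2-1}{i/2-1}_{t^4}, & \FF=\R,\ i\text{ even},\ \nu\text{ even},\\[4pt]
    \binom{\nu-1}{i-1}_{t^2}, & \FF=\C.
  \end{cases}
\end{equation}
If $M$ is compact and $\F$ is generalized Morse, then the set $K$ of topologically critical points is finite and the Morse inequalities hold:
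\begin{equation}\label{eq:morse}
  \sum_{x\in K}t^{\mu(x)}\,\fT_{\nu(x)}^{i(x)}(t)=P_M(t)+(1+t)Q(t).
\end{equation}
Here $P_M$ is the Poincar\'e polynomial of $M$ and $Q$ is a polynomial with nonnegative coefficients.
\end{enumerate}
\end{theorem}

\subsection{A normal form and the relative homology groups}

For $W\in\Sym_\nu$ let $W_\pm:=(|W|\pm W)/2$ be its positive and negative parts, so that $W=W_+-W_-$. Our proof rests on the following statement.

\begin{theorem}[Morse lemma]\label{thm:normal}
Let $x$ be a Morse point. A neighborhood of $x$ is homeomorphic, with $x\mapsto0$, to a neighborhood of $0$ in
\[
  X:=\big\{(u,v,W)\in\R^{d-s(\nu)-\mu}\times\R^\mu\times\Sym_\nu\colon \rank W_+\le i-1,\ \rank W_-\le\nu-i\big\},
\]
in such a way that
\begin{equation}\label{eq:normal}
  \lambda_k=\lambda_k(x)+a-b,\qquad a:=|u|^2+\Tr W_-,\qquad b:=|v|^2+\Tr W_+ .
\end{equation}
\end{theorem}

The functions $a$ and $b$ behave like the two sums of squares in the classical Morse lemma, and they can be rescaled independently. Shrinking $a$ to zero leaves the product of $\R^\mu$ with the cone
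\[
  \cP_{i-1}:=\{R\in\Sym_\nu\colon R\ge0,\ \rank R\le i-1\}.
\]
Write $\hP_{i-1}$ for its one-point compactification. This is the suspension of the set $\mathcal R_\nu^i=\{R\in\cP_{i-1}\colon\Tr R=1\}$ used in \cite{BZ}, and it is a pair of points when $i=1$. We therefore also recover the geometric descriptions given in \cite[Thm~1.14]{BZ}.

\begin{theorem}\label{thm:geom}
A Morse point has a basis of neighborhoods $U$, homeomorphic to balls, such that for all small $\epsilon>0$ the group $H_q(U^{+\epsilon},U^{-\epsilon})$ is isomorphic to each of the following:
\begin{enumerate}
\item the reduced homology group $\widetilde H_{q-\mu}(\hP_{i-1})$;
\item the group $H_{q-\mu-s(i)}\big(\Gr_\FF(i-1,\nu-1);\mathcal O\big)$, where $\Gr_\FF(r,N)$ is the Grassmannian of $r$-planes in $\FF^N$. The coefficient system $\mathcal O$ is $\Z$, except that for $\FF=\R$ and even $i$ it is $\Z$ twisted by the orientations of the $(i-1)$-planes.
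\end{enumerate}
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} known to us is the original one. It treats regular points with Clarke's generalized derivative and a result of \cite{APS97}. At a Morse point it verifies the nondepravity conditions of Goresky and MacPherson and applies their product theorem \cite{GM88}, then constructs a retraction of the normal slice by a piecewise defined flow. Agrachev's theorem \cite{Agr11} identifies the resulting space with a Thom space, and \eqref{eq:T} is obtained from the twisted Thom isomorphism and the known Betti numbers of real, oriented and complex Grassmannians.

None of these tools enters our proof of Theorem~\ref{thm:main}, which occupies Sections~\ref{sec:regular}--\ref{sec:main}. It needs Sylvester's law of inertia, the classical Morse lemma, basic singular and cellular homology, and the $q$-binomial theorem. Grassmannians appear only in Section~\ref{sec:grass}, which proves Theorem~\ref{thm:geom}(2) and is not used elsewhere.

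Several of the ideas have a history. The inertia formula for Schur complements is due to Haynsworth \cite{Hay68}. Point-dependent congruences were used by Braam and Duistermaat \cite{BD93} and by Colin de Verdi\`ere \cite{CdV03} to normalize crossings of two eigenvalues in microlocal analysis. Theorem~\ref{thm:normal} is a matrix counterpart of the Morse lemma for continuous selections of smooth functions \cite{JP88,APS97}. Deformations that move the eigenvalues and keep the eigenvectors occur in \cite{Agr11} and \cite{BZ}, and the Thom space of Section~\ref{sec:grass} is a suspension of Agrachev's. Our cell computation is modeled on the one for the rotation group, which goes back to Whitehead \cite{Whi44}; see \cite[\S3.D]{Hat02}. Section~\ref{sec:main} is a variant of the standard deformation argument for critical groups \cite{Cha93}. What we add is the exact normal form \eqref{eq:normal} and the derivation of \eqref{eq:T} from Cholesky cells.

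\section{Examples}

\begin{example}
For $\nu=1$ we have $W=0$ on $X$, and Theorem~\ref{thm:normal} is the classical Morse lemma. For any $\nu$, formula \eqref{eq:normal} shows that $x$ is a local minimum exactly when $b\equiv0$, that is, when $i=1$ and $\mu=0$. It is a local maximum exactly when $i=\nu$ and $\mu=d-s(\nu)$. This is the criterion of \cite[Cor.~2.4]{BZ}.
\end{example}

\begin{example}
Let $\F$ be the inclusion of the traceless matrices into $\Sym_3$, with $\FF=\R$, $k=2$ and $x=0$. One can take $W=\frac13(\F-\lambda_2I)$, and \eqref{eq:normal} becomes
\[
  \lambda_2=\tfrac13(\lambda_2-\lambda_1)-\tfrac13(\lambda_3-\lambda_2).
\]
Closing the lower gap retracts the space onto $\cP_1$, the cone over $\R P^2$. Hence the only non-zero relative homology group is $\Z_2$, in degree $2$. The point is critical although its contribution is $0$.
\end{example}

\section{Schur complement and regularity: proof of Theorem~\ref{thm:regular}}\label{sec:regular}

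Fix a point $x$ and put $c:=\lambda_k(x)$ and $j:=\nu-i+1$. Then $\F(x)$ has exactly $k-j$ eigenvalues below $c$. We work on $M\times\R$, with points $(y,\lambda)$.

\begin{lemma}\label{lem:schur}
Near $(x,c)$ there is a smooth $\Sym_\nu$-valued function $W(y,\lambda)$ such that
\begin{enumerate}
\item $W(x,c)=0$, and the differential of $W$ at $(x,c)$ is $(\xi,\tau)\mapsto\cH_x\xi-\tau I$;
\item the numbers $\lambda_k(y)-\lambda$ and $\hl_j\big(W(y,\lambda)\big)$ have the same sign (positive, negative or zero);
\item the matrices $\F(y)-\lambda I$ and $W(y,\lambda)$ have kernels of the same dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete the columns of $\mathcal U$ to an orthonormal basis of $\FF^n$, and in this basis write
\[
  \F(y)-\lambda I=\begin{pmatrix}F_{11}&F_{12}\\F_{12}^*&F_{22}\end{pmatrix},
  \qquad W:=F_{11}-F_{12}F_{22}^{-1}F_{12}^* .
\]
At $(x,c)$ the blocks $F_{11}$ and $F_{12}$ vanish, while $F_{22}$ is invertible with $k-j$ negative eigenvalues. This gives (1). The stated properties of $F_{22}$ persist nearby, and block elimination makes $\F(y)-\lambda I$ congruent to $W\oplus F_{22}$. Sylvester's law of inertia gives (2) and (3).
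\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We first check that the two forms of (R) agree. A positive definite matrix is not orthogonal to any non-zero positive semidefinite one. Conversely, suppose $\Ran\cH_x$ misses the open convex cone of positive definite matrices. A separating hyperplane then gives a non-zero $R\perp\Ran\cH_x$ with $\Tr(RA)\ge0$ for all $A>0$, and so $R\ge0$.

Now choose coordinates $y=(y_1,y')$ centered at $x$ with $\cH_x(\partial/\partial y_1)>0$. Then $\partial W/\partial y_1>0$ near $(x,c)$, so $\hl_j(W)$ is strictly increasing in $y_1$ by the min-max principle. If $\lambda=\lambda_k(y_1,y')$ and $\tilde y_1>y_1$, two applications of Lemma~\ref{lem:schur}(2) give $\lambda_k(\tilde y_1,y')>\lambda$. Therefore
\begin{equation}\label{eq:regchart}
  y\mapsto\big(\lambda_k(y)-c,\ y'\big)
\end{equation}
is continuous and injective near $x$. By invariance of domain it is a topological chart. If $U$ is the cube $[-\delta,\delta]^d$ in this chart and $\epsilon<\delta$, then lowering the first coordinate retracts $U^{+\epsilon}$ onto $U^{-\epsilon}$.
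\end{proof}

\section{The normal form: proof of Theorem~\ref{thm:normal}}

Assume (N) and normalize $B$ by $\Tr B=1$. The hyperplane $\Ran\cH_x=B^\perp$ does not contain $I$. So Lemma~\ref{lem:schur}(1) shows that $W$ is a submersion at $(x,c)$, and that
\begin{equation}\label{eq:dlambda}
  d\lambda=-\Tr(B\,dW)\qquad\text{at }(x,c).
\end{equation}

\begin{lemma}\label{lem:stratum}
Near $x$, the points at which $\lambda_k$ has multiplicity $\nu$ form a submanifold $S$ of codimension $s(\nu)$. The function $\lambda_k|_S$ is smooth, has a critical point at $x$, and has the graph $\{W=0\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:schur}(2,3), the set $\{W=0\}$ is the graph of $\lambda_k|_S$. It is a submanifold of dimension $d+1-\dim\Sym_\nu=d-s(\nu)$. By \eqref{eq:dlambda}, $d\lambda$ vanishes on its tangent space at $(x,c)$. Hence its projection to $M$ is an embedding near $(x,c)$, and $d(\lambda_k|_S)(x)=0$.
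\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By (S) and the classical Morse lemma \cite[Lemma~2.2]{Mil63}, the manifold $\{W=0\}$ has coordinates $(u,v)$, with $v\in\R^\mu$, in which $\lambda=c+|u|^2-|v|^2$. Extend $u$ and $v$ smoothly to a neighborhood of $(x,c)$. Then $(u,v,W)$ is a coordinate system on $M\times\R$, and
\[
  \lambda=c+|u|^2-|v|^2-\Tr(\cB W),\qquad
  \cB(u,v,W):=-\int_0^1(\nabla_W\lambda)(u,v,tW)\,dt\in\Sym_\nu .
\]
By \eqref{eq:dlambda}, $\cB(0)=B$. So $\cB$ is positive definite near the origin, and we may define the smooth function
\[
  \widetilde W:=\cB^{1/2}\,W\,\cB^{1/2}.
\]
At the origin $d\widetilde W=B^{1/2}\,dW\,B^{1/2}$. Therefore $(u,v,\widetilde W)$ is again a coordinate system, and in it
\begin{equation}\label{eq:smoothnormal}
  \lambda=c+|u|^2-|v|^2-\Tr\widetilde W .
\end{equation}

The matrices $W$ and $\widetilde W$ are congruent. By Sylvester's law and Lemma~\ref{lem:schur}(2), the graph of $\lambda_k$ is given near $(x,c)$ by the equation $\hl_j(\widetilde W)=0$. This equation says that $\widetilde W$ has at most $j-1=\nu-i$ negative and at most $\nu-j=i-1$ positive eigenvalues. In other words, it says that $(u,v,\widetilde W)\in X$. Since $y\mapsto(y,\lambda_k(y))$ is a homeomorphism of $M$ onto the graph, \eqref{eq:normal} follows from \eqref{eq:smoothnormal} after renaming $\widetilde W$ as $W$.
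\end{proof}

\section{Sublevel sets: part (1) of Theorem~\ref{thm:geom}}\label{sec:sublevel}

Write $M^h:=\{\lambda_k\le h\}$. The \term{critical groups} of a point $y$ with $\lambda_k(y)=h$ are
\[
  \Crit_*(y):=H_*\big(M^h,M^h\setminus\{y\}\big).
\]
By excision they can be computed in any neighborhood of $y$.

Let $x$ be a Morse point, and use Theorem~\ref{thm:normal} as a chart at $x$. For $\alpha,\beta\ge0$ define
\[
  \sigma_{\alpha,\beta}\colon X\to X,\qquad
  (u,v,W)\mapsto\big(\sqrt\alpha\,u,\ \sqrt\beta\,v,\ \beta W_+-\alpha W_-\big).
\]
This map is continuous jointly in the point and in $(\alpha,\beta)$. It multiplies $a$ by $\alpha$ and $b$ by $\beta$. Put
\[
  \cD:=\{a=0\}=\R^\mu\times\cP_{i-1},\qquad U_\delta:=\{a\le\delta,\ b\le\delta\}.
\]
The sets $U_\delta$ form a basis of neighborhoods of $0$, and each is a closed ball. Indeed, let $Z$ be the traceless part of $W$, so that $W=Z-\hl_j(Z)I$. Then $(|u|u,|v|v,Z)$ identifies $X$ with $\R^d$, where $\max(a,b)$ is a continuous positively homogeneous function vanishing only at $0$.

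\begin{lemma}\label{lem:local}
With any coefficients, for small $\delta$ and $0<\epsilon<\delta$,
\[
  H_q(U_\delta^{+\epsilon},U_\delta^{-\epsilon})\cong\Crit_q(x)\cong H_q(\cD,\cD\setminus0)\cong\widetilde H_{q-\mu}(\hP_{i-1}).
\]
If $U$ is any neighborhood of $x$ inside the chart, then $H_q(U^{+\epsilon},U^{-\epsilon})$ maps onto this group for all small $\epsilon$.
\end{lemma}

\begin{proof}
The homotopy $\sigma_{1-t,1}$, $0\le t\le1$, decreases $a$ to zero, preserves $b$ and fixes $\cD$. It retracts the pair $\big(\{a\le b\},\{a\le b\}\setminus0\big)$ onto $(\cD,\cD\setminus0)$, which computes $\Crit_*(x)$. It also retracts $(U_\delta^{+\epsilon},U_\delta^{-\epsilon})$ onto
\[
  \big(\cD\cap\{b\le\delta\},\ \cD\cap\{\epsilon\le b\le\delta\}\big).
\]
By rescaling $b$, the inclusions of these two sets into $\cD$ and $\cD\setminus0$ are homotopy equivalences. So $\sigma_{0,1}\colon(U_\delta^{+\epsilon},U_\delta^{-\epsilon})\to(\cD,\cD\setminus0)$ is an isomorphism in homology. If $U\supset U_\delta$, this map factors through $(U^{+\epsilon},U^{-\epsilon})$, which proves the last assertion.

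Finally, the K\"unneth formula gives $H_q(\cD,\cD\setminus0)\cong H_{q-\mu}(\cP_{i-1},\cP_{i-1}\setminus0)$. By excision this is $\widetilde H_{q-\mu}(\hP_{i-1})$, because dilation contracts $\hP_{i-1}\setminus0$ to $\infty$.
\end{proof}

This proves part (1) of Theorem~\ref{thm:geom}.

\section{Cholesky cells: computing the Poincar\'e polynomials}\label{sec:cells}

Let $\cP:=\cP_\nu$ be the whole positive semidefinite cone in $\Sym_\nu$, and let $\FF^m\subset\FF^\nu$ be spanned by the first $m$ basis vectors. Denote by $\Pi_m\subset\FF^m$ the half-space of vectors whose $m$-th coordinate is real and nonnegative. Its dimension $\kappa_m$ is $m$ for $\FF=\R$ and $2m-1$ for $\FF=\C$; we put $\kappa_0:=0$. For $J\subset\{1,\dots,\nu\}$ define
\[
  \phi_J\colon\prod_{m\in J}\Pi_m\to\cP,\qquad (w_m)_{m\in J}\mapsto\sum_{m\in J}w_mw_m^*,
\]
and let $e_J$ be the image of the interior of the domain. In particular $e_\emptyset=\{0\}$.

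The Cholesky factorization says that each $R\in\cP$ equals $\phi_J(w)$ for a unique $J$ and a unique interior point $w$. To recall why, note that if $R_{\nu\nu}=0$, then the last row and column of $R$ vanish and $\nu\notin J$. Otherwise $w_\nu$ must be the last column divided by $\sqrt{R_{\nu\nu}}$, and $R-w_\nu w_\nu^*$ is positive semidefinite with zero last row and column. One continues by induction. The matrices in $e_J$ have rank $|J|$.

\begin{lemma}\label{lem:cells}
The sets $e_J$ and the point $\infty$ are the cells of a CW structure on $\hP$. Addition of matrices induces an associative product on the cellular chain complex of $(\hP,\infty)$, obeying the Leibniz rule, with unit $1=e_\emptyset$. Writing $e_m$ for $e_{\{m\}}$, we have $\deg e_m=\kappa_m$ and
\[
  e_J=\pm\prod_{m\in J}e_m,\qquad e_m^2=0,\qquad
  \partial e_m=\begin{cases}
    \pm1, & m=1,\\
    \pm2e_{m-1}, & \FF=\R,\ m\ge3\text{ odd},\\
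    0, & \text{otherwise}.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Let $\rho_m(R)$ be the rank of the principal submatrix of $R$ with indices $m,\dots,\nu$, and set
\[
  \omega(R):=\sum_{m=1}^\nu(\kappa_m-\kappa_{m-1})\,\rho_m(R).
\]
On $e_J$ we have $\rho_m=\#\{l\in J\colon l\ge m\}$, and therefore $\omega=\sum_{l\in J}\kappa_l=\dim e_J$. Since rank is subadditive, $\omega(R+R')\le\omega(R)+\omega(R')$.

The map $\phi_J$ is proper, because $\Tr\phi_J(w)=\sum|w_m|^2$. So it extends to the one-point compactification of its domain, which for $J\ne\emptyset$ is a closed disk. At a finite boundary point some $w_m$ lies in $\FF^{m-1}$, and subadditivity gives $\omega<\dim e_J$ there. Thus the $\phi_J$ are the characteristic maps of a CW structure.

Addition is proper as well, so it extends to a map $\hP\wedge\hP\to\hP$. This map is cellular by subadditivity, and the induced chain map is the required product. The formula for $e_J$ holds by construction. If $w,w'\in\FF^m$, then $ww^*+w'w'^*$ has $\rho_m\le1$ and hence $\omega<2\kappa_m$. This gives $e_m^2=0$.

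The cell $e_1$ is a ray from $0$ to $\infty$, so $\partial e_1=\pm1$. For $m\ge2$, the boundary $\FF^{m-1}$ of $\Pi_m$ is mapped by $w\mapsto ww^*$ into the closure of $e_{m-1}$. If $\FF=\C$, that cell has dimension $\kappa_m-2$, so $\partial e_m=0$. If $\FF=\R$, it is covered by two open half-spaces of $\R^{m-1}$, which are interchanged by $w\mapsto-w$. So the incidence number is $\pm\big(1+(-1)^{m-1}\big)$.
\end{proof}

\begin{lemma}\label{lem:poincare}
For $1\le i\le\nu$, the group $\widetilde H_*(\hP_{i-1};\Z_2)$ is non-zero, and the Poincar\'e polynomial of $\widetilde H_*(\hP_{i-1})$ is $\fT_\nu^i(t)$.
\end{lemma}

\begin{proof}
Put $r:=i-1$. Let $A_p$ be spanned by the $e_J$ with $1\notin J$ and $|J|=p$. It is a subcomplex by Lemma~\ref{lem:cells}. The space $\hP_r$ consists of $\infty$ and the cells with $|J|\le r$, so the chain complex of $(\hP_r,\infty)$ is
\begin{equation}\label{eq:split}
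  A_r\ \oplus\ \bigoplus_{p<r}\big(A_p\oplus e_1A_p\big).
\end{equation}
Each bracket is the tensor product of $A_p$ with the contractible complex $\langle1,e_1\rangle$. Hence, with any coefficients,
\[
  \widetilde H_*(\hP_r)\cong H_*(A_r).
\]
Modulo $2$ the differential of $A_r$ vanishes, so this homology has dimension $\binom{\nu-1}{r}>0$.

To find the ranks we use rational coefficients and treat all $r$ at once. Let $A:=\bigoplus_rA_r$, and let $\Phi(z,t)$ be the sum over $r$ of $z^r$ times the Poincar\'e polynomial of $H_*(A_r)$. If $\FF=\C$, the differential of $A$ is zero, so
\begin{equation}\label{eq:genC}
  \Phi=\prod_{m=2}^\nu\big(1+zt^{2m-1}\big).
\end{equation}
If $\FF=\R$, put $N:=\lfloor(\nu-1)/2\rfloor$. Then $A$ is the tensor product of the complexes
\[
  \langle1,\ e_{2l},\ e_{2l+1},\ e_{2l}e_{2l+1}\rangle,\qquad 1\le l\le N,
\]
and, for even $\nu$, of $\langle1,e_\nu\rangle$. The only non-zero differentials in these factors are $\partial e_{2l+1}=\pm2e_{2l}$. So the rational homology of the $l$-th factor has the basis $1$, $e_{2l}e_{2l+1}$, and
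\begin{equation}\label{eq:genR}
  \Phi=\prod_{l=1}^N\big(1+z^2t^{4l+1}\big)\cdot
  \begin{cases}1,&\nu\text{ odd},\\ 1+zt^\nu,&\nu\text{ even}.\end{cases}
\end{equation}

It remains to expand these products by the $q$-binomial theorem \cite{KC02},
\[
  \prod_{l=0}^{L-1}(1+\zeta q^l)=\sum_{p=0}^Lq^{p(p-1)/2}\binom Lp_q\zeta^p .
\]
In \eqref{eq:genC} the coefficient of $z^r$ is $t^{r^2+2r}\binom{\nu-1}{r}_{t^2}$, and $r^2+2r=s(i)$. In \eqref{eq:genR} the coefficient of $z^{2p}$ is $t^{2p^2+3p}\binom Np_{t^4}$, and $2p^2+3p=s(i)$ for $i=2p+1$. The coefficient of $z^{2p+1}$ is zero for odd $\nu$. For even $\nu$ it is $t^{2p^2+3p+\nu}\binom Np_{t^4}$, and $2p^2+3p+\nu=s(i)+\nu-i$ for $i=2p+2$. These are the four cases of \eqref{eq:T}.
\end{proof}

\section{Criticality and the Morse inequalities: proof of Theorem~\ref{thm:main}}\label{sec:main}

Call a homotopy $g_t\colon M\to M$, $0\le t\le1$, a \term{descent} if $g_0$ is the identity and
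\[
  g_t(y)\ne y\quad\Longrightarrow\quad\lambda_k\big(g_t(y)\big)<\lambda_k(y).
\]
A composition of descents is a descent. A descent preserves $M^h$, and it also preserves $M^h\setminus L$ for every $L\subset\lambda_k^{-1}(h)$.

\begin{lemma}\label{lem:descent}
\begin{enumerate}
\item If $x$ satisfies \textup{(R)}, there is a descent such that $g_1$ moves every point of a neighborhood $O$ of $x$.
\item If $x$ is a Morse point, there are a descent and a neighborhood $O$ of $x$ such that $g_1$ moves every point of $O\setminus\{x\}$ and $g_1(O)\subset M^{\lambda_k(x)}$.
\item For any descent, $g_1$ fixes all Morse points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the chart \eqref{eq:regchart}, subtract $t\chi(y)$ from the first coordinate, where $\chi\ge0$ is a small continuous bump function with $\chi(x)>0$.

(2) Take $\delta$ such that $U_{4\delta}$ lies in the chart, and a continuous $\chi\colon X\to[0,1]$ equal to $1$ on $O:=U_\delta$ and to $0$ outside $U_{2\delta}$. Set $g_t(y):=\sigma_{1-t\chi(y),\,1+t\chi(y)}(y)$ and extend by the identity. This lowers $\lambda_k$ by $t\chi\,(a+b)$ and fixes the points where that number is zero. Moreover $g_1(O)\subset\cD$.

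(3) Suppose that $g_1$ moves $y$, and let $h=\lambda_k(y)$. Then $g_t$ is a homotopy of self-maps of the pair $(M^h,M^h\setminus\{y\})$, and $g_1(M^h)\subset M^h\setminus\{y\}$. So $\Crit_*(y;\Z_2)=0$. By Lemmas~\ref{lem:local} and \ref{lem:poincare}, $y$ is not a Morse point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (1)]
Let $x$ be a Morse point. By Lemmas~\ref{lem:local} and \ref{lem:poincare}, we have $H_*(U^{+\epsilon},U^{-\epsilon};\Z_2)\ne0$ for every small $U$ and all small $\epsilon$. So $x$ is topologically critical. By Lemma~\ref{lem:descent}(2,3), it is the only Morse point in $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (2)]
The contribution of a Morse point is $t^\mu\fT_\nu^i$ by Lemmas~\ref{lem:local} and \ref{lem:poincare}. Now let $M$ be compact and $\F$ generalized Morse. By Theorem~\ref{thm:regular} and part (1), $K$ is the set of Morse points.

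Cover $M$ by the interiors of finitely many of the neighborhoods $O$ from Lemma~\ref{lem:descent}. Let $G_t$ be the composition of the corresponding descents, in any order, and put $G:=G_1$. By Lemma~\ref{lem:descent}(3), each point of $K$ is the center of one of the chosen neighborhoods, so $K$ is finite. Furthermore:
\begin{itemize}
\item[(a)] If $y\notin K$, then $\lambda_k(G(y))<\lambda_k(y)$. Otherwise every factor of $G$ would fix $y$.
\item[(b)] Each $x\in K$ has a neighborhood which $G$ maps into $M^{\lambda_k(x)}$. Indeed, the factor centered at $x$ has this property, the earlier factors are continuous and fix $x$, and the later ones do not increase $\lambda_k$.
\end{itemize}

Let $c_1<\dots<c_m$ be the values of $\lambda_k$ on $K$. Put $M_0:=\emptyset$, $M_l:=M^{c_l}$ and $K_l:=K\cap\lambda_k^{-1}(c_l)$. The chart \eqref{eq:regchart} shows that (R) fails at a maximum of $\lambda_k$, so $M_m=M$. We claim that
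\begin{equation}\label{eq:vanish}
  H_*(M_l\setminus K_l,\ M_{l-1})=0 .
\end{equation}
Take $y\in M_l\setminus K_l$, and let $x$ be a limit point of the iterates $G^N(y)$. The sequence $\lambda_k(G^N(y))$ is non-increasing, so $\lambda_k(G(x))=\lambda_k(x)$, and $x\in K$ by (a). Also $\lambda_k(x)\le\lambda_k(G(y))<c_l$, so $x\in M_{l-1}$. By (b), some iterate of $G$ maps a neighborhood of $y$ into $M_{l-1}$, and then so do all later iterates. Consequently, every compact subset of $M_l\setminus K_l$ is mapped into $M_{l-1}$ by some $G^N$. But $G^N$ is homotopic to the identity as a map of the pair in \eqref{eq:vanish}, and singular chains have compact support. This proves the claim.

By \eqref{eq:vanish} and excision,
\[
  H_*(M_l,M_{l-1})\cong H_*(M_l,M_l\setminus K_l)\cong\bigoplus_{x\in K_l}\Crit_*(x).
\]
The exact sequence of the pair $(M_l,M_{l-1})$ now gives
\[
  \sum_{x\in K_l}t^{\mu(x)}\,\fT_{\nu(x)}^{i(x)}(t)=P_{M_l}(t)-P_{M_{l-1}}(t)+(1+t)Q_l(t),
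\]
where the coefficients of $Q_l$ are the ranks of the connecting homomorphisms. Summing over $l$ yields \eqref{eq:morse}.
\end{proof}

\section{Grassmannians: part (2) of Theorem~\ref{thm:geom}}\label{sec:grass}

We use the Thom isomorphism in the following form \cite{Skl03}. If $E$ is a real vector bundle of rank $s$ over a compact manifold $Y$, then $\widetilde H_q(\widehat E)\cong H_{q-s}(Y;\mathcal O_E)$. Here $\widehat E$ is the one-point compactification of $E$ and $\mathcal O_E$ is its orientation system.

\begin{proof}[Proof of Theorem~\ref{thm:geom}, part (2)]
Put $r:=i-1$. The cells spanning $A_r$ make up the open set $E:=\{R\in\cP_r\colon\rho_2(R)=r\}$. By \eqref{eq:split}, its complement in $\hP_r$ is an acyclic subcomplex. Hence $\widetilde H_*(\hP_r)\cong\widetilde H_*(\widehat E)$.

The elements of $E$ have the same rank as their lower right block of size $\nu-1$. So they are uniquely written as
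\[
  R=\begin{pmatrix}w^*R'w&w^*R'\\R'w&R'\end{pmatrix},\qquad
  R'\ge0,\quad\rank R'=r,\quad w\in V:=\Ran R'\subset\FF^{\nu-1}.
\]
The map $R\mapsto\big(V,\log(R'|_V),w\big)$ identifies $E$ with the vector bundle over $\Gr_\FF(r,\nu-1)$ whose fiber at $V$ is $\Sym(V)\oplus V$. Its rank is $\dim\Sym_r+\dim_\R\FF^r=s(i)$.

For $\FF=\C$ the structure group $U(r)$ is connected, so $E$ is orientable. For $\FF=\R$, a reflection of $V$ acts on $\Sym(V)\oplus V$ with determinant $(-1)^{r-1}\cdot(-1)=(-1)^r$. So $E$ is orientable for odd $i$, and for even $i$ its orientation system is that of the planes $V$. In every case $\mathcal O_E=\mathcal O$. The Thom isomorphism and part (1) complete the proof.
\end{proof}

\end{document}
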